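\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\hatm}{\widehat{m}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\asedge}{\widetilde{\mathcal{L}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
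\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of edge rigidity for sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sparse random matrices, such as the centered adjacency matrix of the Erd\H{o}s--R\'enyi graph $\mathcal{G}(N,p)$ with $pN>N^{\epsilon}$. J.~Lee (arXiv:2108.11634) proved a local law for these matrices with respect to a self-consistent equation with random coefficients, and deduced that the extremal eigenvalues lie within $N^{-2/3+o(1)}$ of a randomly shifted edge. We give a short proof of both results, with a slightly better error in the local law. The random coefficients are read off from Aomoto's equation for the Green function of a tree, and the error is estimated by removing one row of the matrix. No cumulant expansion is used.
\end{abstract}

\maketitle

\section{Introduction}

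In a \emph{sparse} $N\times N$ random matrix, only a vanishing fraction of the entries of each row are of significant size. The basic example is the adjacency matrix of the Erd\H{o}s--R\'enyi graph $\mathcal{G}(N,p)$ with small $p$, centered and scaled so that its spectrum is close to $[-2,2]$. We are concerned with the position of the largest eigenvalues when $pN>N^{\eps}$.

Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY12,EKYY13} proved the local semicircle law and eigenvector delocalization in this regime. For $pN>N^{2/3+\eps}$ they also showed that the extremal eigenvalues fluctuate around $2$ on the Tracy--Widom scale $N^{-2/3}$. J.~O.~Lee and Schnelli \cite{LS18} reached $pN>N^{1/3+\eps}$ by a deterministic shift of the edge. Below this threshold the shift has to be random. Huang, Landon and Yau \cite{HLY20} identified its leading part as $N^{-1}\sum_{i,j}(h_{ij}^2-N^{-1})$ for $pN>N^{2/9+\eps}$, and He and Knowles \cite{HK21} showed that this quantity dominates the fluctuations down to $pN>N^{\eps}$.

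The full shift was found by J.~Lee \cite{Lee21}. He constructed random correction terms $(\cZ_n)$ for the self-consistent equation, proved a local law with respect to the corrected equation, and obtained rigidity on the scale $N^{-2/3}$ for all $pN>N^{\eps}$. Huang and Yau \cite{HY22} refined his argument to obtain rigidity in the bulk, and went on to prove edge universality. In both papers the correction terms emerge from nested cumulant expansions. Diagonal Green function entries are replaced by the normalized trace one at a time, each replacement creates new terms to be expanded, and the surviving terms are finally matched with polynomials in the matrix entries. The recent Bernoulli flow of Henheik and Knowles \cite{HK26} gives another approach to local laws for sparse matrices, but that work is confined to the bulk.

In this paper, we give a short proof of the two main results of \cite{Lee21}, the local law (Theorem \ref{thm:local}) and edge rigidity (Theorem \ref{thm:rigidity}). From random matrix theory we use only the a priori bounds of \cite{EKYY13}, which are also the starting point of \cite{Lee21,HY22}.

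The main ingredient is an exact quadratic identity for $h_{ij}G_{ij}$. It shows that the diagonal of the Green function nearly solves the equation that holds on a tree, which is due to Aomoto \cite{Aom88}; see also \cite{GK19}. This equation contains the corrections of all orders at once. A deterministic argument, based on the symmetry of its Jacobian, reduces it to a scalar equation with an explicit error. To estimate this error we need only remove one row and compute a conditional variance.

Several other ideas are borrowed. Recursive moment estimates for sparse matrices come from \cite{LS18}, and comparison with a single minor in such an estimate is the Stein-type method of G\"otze, Naumov and Tikhomirov \cite{GNT15}. As in \cite{Lee21}, sums with one off-diagonal Green function entry are treated by an iteration that gains a factor $(pN)^{-1/2}$ at each step. Measuring the distance to the nearer of two roots follows Cacciapuoti, Maltsev and Schlein \cite{CMS15}.

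\section{Definitions and main results}

\subsection{Basic notions and conventions}
Throughout, $N$ is large and constants do not depend on $N$. We write $x\lesssim y$ or $x=\bigO(y)$ if $|x|\le Cy$, and $x\asymp y$ if $x\lesssim y\lesssim x$.

\begin{definition}[High probability and stochastic domination]
An event holds \emph{with very high probability} if its complement has probability $\bigO(N^{-D})$ for every $D>0$. We write $W\prec Y$ or $W=\bigO_\prec(Y)$ if, for every $\eps>0$, we have $|W|\le N^{\eps}Y$ with very high probability.
\end{definition}

All such statements are uniform in the matrix indices and the spectral parameter. Products, powers and absolute values of vectors in $\C^N$ are taken entrywise. We set $\one=(1,\dots,1)$, $\avg{u}=N^{-1}\sum_iu_i$ and $\norm{u}_2=\avg{|u|^2}^{1/2}$. For a matrix, $\norm{\cdot}$ is the operator norm on $\ell^2$.

\subsection{Main results}

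\begin{definition}[Sparse random matrices]\label{def:H}
Fix $0<b<1/2$ and let $q=N^b$. Let $H=(h_{ij})$ be a real symmetric $N\times N$ matrix whose entries $(h_{ij})_{i\le j}$ are independent and satisfy
\begin{equation}\label{eq:moments}
\E h_{ij}=0,\qquad \E h_{ij}^2=\frac1N,\qquad \E|h_{ij}|^k\le\frac{C_k}{Nq^{k-2}}\quad(k\ge3).
\end{equation}
\end{definition}

This includes the class of \cite{Lee21}, where the same bounds are imposed on the cumulants. Indeed, a partition with $n$ blocks contributes $\bigO((q^2/N)^nq^{-k})$ to the $k$-th moment, which gives \eqref{eq:moments} for even $k$. The Cauchy--Schwarz inequality then gives it for odd $k$.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $H$. For $z=E+\ii\eta\in\C_+$ put $G(z)=(H-z)^{-1}$ and $m(z)=N^{-1}\operatorname{Tr}G(z)$. For a fixed $0<\tau<1$ we work in the domain
\[
\cD\coloneqq\{E+\ii\eta:\ |E|\le4,\ N^{-1+\tau}\le\eta\le1\}.
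\]
The \emph{self-consistent polynomial} is
\[
P(z,w)\coloneqq1+zw+Q(w),\qquad Q(w)\coloneqq\sum_{n=1}^{\ell}\cZ_nw^{2n},
\]
and $\partial_2P$ denotes its derivative in $w$. The coefficients $\cZ_n$ are real polynomials in the entries of $H$, subject to the following conditions from \cite{Lee21}.

\begin{assumption}\label{assump}
For $1\le n\le\ell$ and all $i,j$,
\[
\cZ_1-1\prec\frac1{\sqrt Nq},\qquad \cZ_n\prec\frac1{q^{n-1}},\qquad \frac{\partial\cZ_n}{\partial h_{ij}}\prec\frac1N .
\]
\end{assumption}

Versions of the next lemma appear in \cite{LS18,HLY20,Lee21}. We prove it in Appendix \ref{app:solution}.

\begin{lemma}\label{lem:solution}
Under Assumption \ref{assump}, the following hold with very high probability.
\begin{enumerate}
\item There is an algebraic function $\tm:\C_+\to\C_+$ with $P(z,\tm(z))=0$. It is the Stieltjes transform of a probability measure on $[-\tL,\tL]$ with density comparable to $(\tL^2-E^2)^{1/2}$, where $\tL=2+o(1)$.
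\item For any fixed $C\ge1$ there is a deterministic polynomial $\asedge$ in $\cZ_1,\dots,\cZ_\ell$ with $\tL=\asedge+\bigO(N^{-C})$.
\item Let $z\in\C_+$, $|z|\le5$, and $\kappa\coloneqq\operatorname{dist}(E,\{-\tL,\tL\})$. Then
\[
\Im\tm\asymp\sqrt{\kappa+\eta}\quad\text{if }|E|\le\tL,\qquad
\Im\tm\asymp\frac{\eta}{\sqrt{\kappa+\eta}}\quad\text{if }|E|>\tL .
\]
\item For such $z$ there is a second root $\hatm=-z-\tm+o(1)$, continuous in $z$, with $\Im\hatm<0$ and $|\tm-\hatm|\asymp\sqrt{\kappa+\eta}$. For $|w|\le2$,
\[
|P(z,w)|\asymp|w-\tm|\,|w-\hatm|,\qquad|\partial_2P(z,w)|\lesssim|w-\tm|+|w-\hatm| .
\]
\end{enumerate}
\end{lemma}

\begin{theorem}[Local law]\label{thm:local}
Let $H$ be as in Definition \ref{def:H} and fix an integer $\ell\ge2/b$. The coefficients $\cZ_1,\dots,\cZ_\ell$ defined in \eqref{eq:Z} satisfy Assumption \ref{assump}. For every $\eps>0$, with very high probability,
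\begin{equation}\label{eq:local}
|m(z)-\tm(z)|\le N^{\eps}\left(\frac1{N\eta}+\frac{(\kappa+\eta)^{1/8}}{(N\eta)^{3/4}}\right)\qquad\text{for all }z\in\cD .
\end{equation}
\end{theorem}

\begin{remark}
This implies \cite[Theorem 2.7]{Lee21}. Since \eqref{eq:local} holds for all $z\in\cD$ simultaneously, it applies at the random points $\asedge+E+\ii\eta$, $|E|\le1$, considered there. With $y=N\eta\sqrt{\kappa+\eta}$, our error is $(1+y^{1/4})/(N\eta)$, while two of the nine error terms in that theorem already add up to $(1+y^{1/3})/(N\eta)$. We do not recover the optimal bulk rigidity of \cite{HY22}.
\end{remark}

\begin{remark}
With $d_i=\sum_{j\ne i}h_{ij}^2$, the first two coefficients are
\[
\cZ_1=\avg d,\qquad\cZ_2=2\avg{d^2}-2\avg d^2-\frac1N\sum_{i\ne j}h_{ij}^4 .
\]
They agree with the two displayed in \cite{Lee21} up to $\bigO_\prec(N^{-1})$. The theorems there assert the existence of suitable coefficients, so we need not compare the higher ones.
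\end{remark}

\begin{theorem}[Edge rigidity, {\cite[Theorem 2.11]{Lee21}}]\label{thm:rigidity}
In the setting of Theorem \ref{thm:local}, let $\asedge$ be given by Lemma \ref{lem:solution}. For every fixed $k\ge1$,
\[
|\lambda_i-\asedge|\prec N^{-2/3},\qquad1\le i\le k .
\]
\end{theorem}

\section{Outline of the proof}

For $z\in\cD$ we use the control parameters
\[
M\coloneqq N\eta,\qquad\mu\coloneqq\Im m+\sqrt\eta+\frac1M,\qquad\sigma\coloneqq|\partial_2P(z,m)|+\mu,\qquad\Psi\coloneqq\sqrt{\frac\mu M}.
\]
The last two terms of $\mu$ ensure that
\begin{equation}\label{eq:control}
M^{-1}\le\Psi\le\mu\le\sigma,\qquad N^{-1}\le\Psi^2,\qquad N^{-1}\le\sigma\Psi^2 .
\end{equation}
Both theorems are deduced in Section \ref{sec:final} from the next estimate.

\begin{proposition}[Self-consistent equation]\label{prop:main}
Fix $\ell\ge2/b$. The coefficients \eqref{eq:Z} satisfy Assumption \ref{assump}, and for every $\eps>0$, with very high probability,
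\[
|P(z,m(z))|^2\le N^{\eps}\sigma\Psi^3\qquad\text{for all }z\in\cD .
\]
\end{proposition}

We take the following a priori bounds from the literature. Here $m_{\mathrm{sc}}$ is the Stieltjes transform of the semicircle law, which satisfies $1/6\le|m_{\mathrm{sc}}|\le1$ on $\cD$.

\begin{lemma}[{\cite[Theorem 2.8, Remark 2.18, Lemma 4.4]{EKYY13}}]\label{lem:apriori}
There is $c>0$ such that, with very high probability,
\[
\norm H\le3,\qquad\sup_{z\in\cD}\max_{i,j}|G_{ij}-\delta_{ij}m_{\mathrm{sc}}|\le N^{-c}.
\]
Moreover, $\Im G_{ii}\prec\Im m$ for $z\in\cD$.
\end{lemma}

The last bound is eigenvector delocalization inserted in the spectral decomposition of $G$. In \cite{EKYY13} the constants in \eqref{eq:moments} have the form $C^k$. To reduce to that case, with $q^{1/2}$ in place of $q$, truncate the entries at $q^{-1/2}$ and restore their mean and variance. With very high probability this changes $H$, and hence $G$, by $\bigO(N^{-D})$ for every $D$.

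Write $g_i=G_{ii}$, and let $G^{(i)}$ be the Green function of $H$ with row and column $i$ deleted. For $j,k\ne i$ we have the standard identities
\begin{equation}\label{eq:schur}
G^{(i)}_{kj}=G_{kj}-\frac{G_{ki}G_{ij}}{g_i},\qquad G_{ij}=-g_i\sum_{k\ne i}h_{ik}G^{(i)}_{kj}.
\end{equation}
The Ward identity $\sum_k|G_{kj}|^2=\Im G_{jj}/\eta$, Lemma \ref{lem:apriori} and \eqref{eq:schur} give
\begin{equation}\label{eq:ward}
\frac1N\sum_k|G_{kj}|^2\prec\Psi^2,\qquad\frac1N\sum_{k\ne i}|G^{(i)}_{kj}|^2\prec\Psi^2 .
\end{equation}

We now come to the identity on which the proof rests. Set $x_{ii}=0$ and, for $i\ne j$,
\[
x_{ij}\coloneqq h_{ij}^2,\qquad t_{ij}\coloneqq-h_{ij}G_{ij},\qquad\xi_{ij}\coloneqq\sum_{k\ne i,j}h_{ik}G^{(i)}_{kj}.
\]
By \eqref{eq:schur} we have $-G_{ij}=h_{ij}(g_ig_j-G_{ij}^2)+g_i\xi_{ij}$. Multiplying by $h_{ij}$ gives
\begin{equation}\label{eq:quadratic}
t_{ij}+t_{ij}^2=x_{ij}g_ig_j+g_ih_{ij}\xi_{ij}.
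\end{equation}
On the other hand, the diagonal of $(H-z)G=I$ reads
\begin{equation}\label{eq:diagonal}
1+zg_i+\sum_{j\ne i}t_{ij}=h_{ii}g_i .
\end{equation}
Let $f$ be the inverse of $t\mapsto t+t^2$ near $0$, and define a map $\cB$ on vectors by
\[
f(y)=\frac{\sqrt{1+4y}-1}2=\sum_{k\ge1}f_ky^k,\qquad\cB(u)_i\coloneqq\frac1{u_i}\Big(1+\sum_jf(x_{ij}u_iu_j)\Big).
\]
If $H$ were the weighted adjacency matrix of a tree, then $h_{ii}$ and $h_{ij}\xi_{ij}$ would vanish, and \eqref{eq:quadratic}--\eqref{eq:diagonal} would become Aomoto's equation $z\one+\cB(g)=0$. We therefore look for a curve of vectors $\gamma(w)$, with $\avg{\gamma(w)}=w$, along which all entries of $\cB$ are equal. Their common value will be $(1+Q(w))/w$.

\section{Recursive moment estimate}

We prove Proposition \ref{prop:main} in four steps. Step 1 constructs $\gamma$ and $Q$. Step 2 writes $P(z,m)$ as an average of one term for each row. Step 3 shows that such a term may be replaced by its expectation over that row. Step 4 disposes of these expectations, which come from the odd moments of the entries.

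\subsection{Step 1.~Random correction terms}
Let $X=(x_{ij})$, let $\Pi$ be the matrix with all entries $1/N$, and put
\[
A_0\coloneqq\Pi,\qquad A_1\coloneqq X-\Pi,\qquad A_k\coloneqq(x_{ij}^k)_{i,j}\quad(k\ge2).
\]
For a formal series $u=\sum_{n\ge0}u^{[n]}w^{2n}$ with vector coefficients, consider the equation
\begin{equation}\label{eq:u}
u=\one+\cA(u)-\avg{\cA(u)}u,\qquad\cA(u)\coloneqq\sum_{k\ge1}f_kw^{2k}\,u^k\,A_k(u^k).
\end{equation}
Since $\cA(u)$ carries a factor $w^2$, this determines $u^{[0]}=\one,u^{[1]},u^{[2]},\dots$ recursively. Averaging gives $(\avg u-1)(1+\avg{\cA(u)})=0$, so $\avg u=1$. We define the random correction terms and the curve by
\begin{equation}\label{eq:Z}
\sum_{n\ge1}\cZ_nw^{2n}\coloneqq w^2+\avg{\cA(u)},\qquad\gamma(w)\coloneqq\sum_{n=0}^{\ell}u^{[n]}w^{2n+1}.
\end{equation}
Then $\avg{\gamma(w)}=w$. As $f_1=1$ and $\Pi u=\one$, we have the identity of formal series
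\begin{equation}\label{eq:formal}
1+\sum_jf(w^2x_{ij}u_iu_j)=1+w^2u_i+\cA(u)_i=u_i\Big(1+\sum_{n\ge1}\cZ_nw^{2n}\Big).
\end{equation}
The following bounds are proved by a moment count in Appendix \ref{app:terms}.

\begin{lemma}\label{lem:terms}
Fix $n\ge1$.
\begin{enumerate}
\item We have $\norm{u^{[n]}}_\infty\prec q^{-n}$, $\cZ_n-\delta_{n1}\prec q^{-n}$, $\cZ_1-1\prec(\sqrt Nq)^{-1}$ and $\norm{X-\Pi}\prec q^{-1}$. The row sums of $X$ are $1+\bigO_\prec(q^{-1})$ and have bounded moments of every order.
\item At every nonnegative $X$ with row sums at most $2$, we have $\partial\cZ_n/\partial x_{ij}=\bigO(N^{-1})$.
\end{enumerate}
\end{lemma}

Since $h_{ij}\prec q^{-1}$ by \eqref{eq:moments}, Assumption \ref{assump} follows. We claim further that, with very high probability,
\begin{equation}\label{eq:curve}
\cB(\gamma(w))_i=\frac{1+Q(w)}w+\bigO(N^{-1}),\qquad0<|w|\le3,
\end{equation}
with an error that is holomorphic in $|w|\le3$. Indeed, on the disc $|w|\le q^{1/4}$ we have $\gamma_i(w)/w=1+o(1)$ and $x_{ij}\gamma_i(w)\gamma_j(w)=o(1)$. Hence $w\cB(\gamma(w))_i-1-Q(w)$ is holomorphic and $\bigO(q^{1/2})$ on this disc. By \eqref{eq:formal} it vanishes to order at least $2\ell+2$ at $0$. The Schwarz lemma bounds it by $Cq^{-\ell/2}|w|^{2\ell+2}$, and $q^{-\ell/2}\le N^{-1}$.

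\subsection{Step 2.~Reduction to a scalar equation}
From now on $z\in\cD$ is deterministic and $P=P(z,m)$. Let $\varphi$ be the Taylor polynomial of $f'$ at $0$ of degree $\ell$. Define $v\coloneqq g-\gamma(m)$ and
\begin{align*}
V_i(w)&\coloneqq w\gamma_i'(w)\Big(h_{ii}-\sum_{j\ne i}\varphi\big(x_{ij}\gamma_i(w)\gamma_j(w)\big)h_{ij}\xi_{ij}\Big),\\
\zeta_i&\coloneqq\Big(h_{ii}^2+\Big|\sum_{j\ne i}h_{ij}\xi_{ij}\Big|^2+\sum_{j\ne i}|h_{ij}\xi_{ij}|^2\Big)^{1/2}.
\end{align*}

\begin{lemma}\label{lem:reduction}
With very high probability, $\sup_{|w|\le3}|V_i(w)|\lesssim\zeta_i$, $\norm v_2\lesssim\norm\zeta_2+N^{-1}$, and
\begin{equation}\label{eq:reduction}
P=\frac1N\sum_iV_i(m)+\bigO\big(\norm\zeta_2^2+N^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:apriori} and \ref{lem:terms}, we may assume that \eqref{eq:curve} holds, that $1/7\le|m|\le2$, that the row sums of $X$ are at most $2$, and that
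\[
h_{ij},\qquad G_{ij}-\delta_{ij}m,\qquad\norm{X-\Pi},\qquad\gamma_i(w)-w,\qquad\gamma_i'(w)-1
\]
are all $o(1)$, uniformly in $i,j$ and $|w|\le3$. In particular $\norm v_\infty=o(1)$, and $\xi_{ij}=\bigO(1)$ by the identity preceding \eqref{eq:quadratic}. The rest of the proof is deterministic.

By \eqref{eq:quadratic} we have $t_{ij}=f(x_{ij}g_ig_j+g_ih_{ij}\xi_{ij})$. Expand this to first order around $x_{ij}g_ig_j$, insert it in \eqref{eq:diagonal}, and divide by $g_i$. For the vector $R\coloneqq z\one+\cB(g)$ we get
\begin{equation}\label{eq:R1}
R_i=h_{ii}-\sum_{j\ne i}f'(x_{ij}g_ig_j)h_{ij}\xi_{ij}+\bigO\Big(\sum_{j\ne i}|h_{ij}\xi_{ij}|^2\Big).
\end{equation}
The error is $\bigO(\min\{1,\zeta_i^2\})$. Also $f'(x_{ij}g_ig_j)=1+\bigO(x_{ij})$, $|h_{ij}\xi_{ij}|\le\zeta_i$ and $\sum_jx_{ij}\le2$. Thus $|R_i|\lesssim\zeta_i$. The bound on $V_i$ follows in the same way.

Let $J$ be the Jacobian of $\cB$ at $\gamma=\gamma(m)$. Its entries are
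\[
J_{ij}=x_{ij}f'(x_{ij}\gamma_i\gamma_j)\quad(i\ne j),\qquad J_{ii}=-\gamma_i^{-2}+\bigO\Big(\sum_jx_{ij}^2\Big).
\]
So $J$ is symmetric, and $\norm{J+m^{-2}I-\Pi}=o(1)$. On the segment from $\gamma$ to $g$, the second derivatives of $u_i^{-1}f(x_{ij}u_iu_j)$ are $\bigO(x_{ij})$. Taylor's formula and \eqref{eq:curve} therefore give, entrywise,
\begin{equation}\label{eq:R2}
R=\frac Pm\one+Jv+\bigO\big(|v|^2+X|v|^2+N^{-1}\big).
\end{equation}
Note that $\avg v=0$. Applying $I-\Pi$ to \eqref{eq:R2}, we find $|m|^{-2}\norm v_2\le\norm R_2+o(\norm v_2)+\bigO(N^{-1})$. This proves the bound on $v$.

Next, differentiate \eqref{eq:curve} at $w=m$, using Cauchy's estimate for the error. This gives $J\gamma'=\alpha\one+\bigO(N^{-1})$ for a scalar $\alpha$, where $\gamma'=\gamma'(m)$. By the symmetry of $J$,
\[
\avg{\gamma'\,Jv}=\avg{v\,J\gamma'}=\alpha\avg v+\bigO(N^{-1})=\bigO(N^{-1}).
\]
Multiply \eqref{eq:R2} by $m\gamma'$ and average. Since $\avg{\gamma'}=1$, we obtain
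\[
P=m\avg{\gamma'R}+\bigO\big(\norm v_2^2+N^{-1}\big).
\]
Finally, $f'(x_{ij}g_ig_j)-\varphi(x_{ij}\gamma_i\gamma_j)=\bigO\big(x_{ij}(|v_i|+|v_j|+x_{ij}^{\ell})\big)$, and we may assume $x_{ij}^\ell\le q^{-\ell}\le N^{-1}$. Hence \eqref{eq:R1} yields
\[
|m\gamma_i'R_i-V_i(m)|\lesssim\zeta_i\big(|v_i|+(X|v|)_i+N^{-1}\big)+\zeta_i^2 .
\]
Averaging over $i$ and using the Cauchy--Schwarz inequality proves \eqref{eq:reduction}.
\end{proof}

\subsection{Step 3.~Removing one row}
Let $\E_i$ be the expectation over row $i$ of $H$, conditionally on the other entries. Since $G^{(i)}$ does not depend on this row, \eqref{eq:ward} gives
\begin{equation}\label{eq:variance}
\E_i\zeta_i^2=\frac1N+\frac3{N^2}\sum_{\substack{j,k\ne i\\ j\ne k}}|G^{(i)}_{kj}|^2\prec\Psi^2 .
\end{equation}
Fix an integer $r\ge1$ and set
\[
\Theta\coloneqq(\sigma\Psi^3)^{1/2},\qquad T\coloneqq P/\Theta,\qquad U\coloneqq1+|T|,\qquad F\coloneqq\Theta^{-1}\,\overline T\,|T|^{2r-2},
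\]
so that $PF=|T|^{2r}$. We write
\[
W\approx W'\qquad\text{if}\qquad\E[(W-W')F]\prec\E U^{2r-1}.
\]
The recursive moment estimate that we are after is $P\approx0$. Our estimates are uniform in the indices, so the relation $\approx$ may be averaged over them.

Every random variable that we integrate below is bounded by $N^C(1+\sum_{j,k}|h_{jk}|)^C$ for some $C$, and we assume this of $W$ and $Y$ in the next lemma. By the Cauchy--Schwarz inequality, the complement of an event of very high probability contributes $\bigO(N^{-D})$ to such an expectation, for every $D$. We may therefore use bounds of the form $\prec$ inside expectations.

\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}
\item If $W\prec\Psi^2+\norm\zeta_2^2$, then $W\approx0$.
\item If $W\prec Y$, where $Y\ge0$ and $\E_iY^2\prec\Psi^2$, then $W\approx\E_iW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m^{(i)}=N^{-1}\operatorname{Tr}G^{(i)}$, and let $\cZ_n^{(i)}$ be $\cZ_n$ with row and column $i$ of $X$ set to zero. By \eqref{eq:schur}, \eqref{eq:ward} and Lemma \ref{lem:terms}(2),
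\begin{equation}\label{eq:minor}
m-m^{(i)}=\frac1{Ng_i}\sum_kG_{ki}^2\prec\Psi^2,\qquad\cZ_n-\cZ_n^{(i)}\prec\frac1N\sum_jx_{ij}\prec\frac1N .
\end{equation}
Define $P^{(i)},\mu^{(i)},\dots,F^{(i)}$ by substituting $m^{(i)}$ and $\cZ_n^{(i)}$ for $m$ and $\cZ_n$. These quantities do not depend on row $i$. By Taylor's formula and \eqref{eq:control},
\[
P-P^{(i)}\prec|\partial_2P|\Psi^2+\Psi^4+N^{-1}\lesssim\sigma\Psi^2=\Theta^2/\Psi,\qquad
|\mu-\mu^{(i)}|+|\sigma-\sigma^{(i)}|\prec\Psi^2=\mu/M .
\]
Hence $\Psi^{(i)}/\Psi$ and $\Theta^{(i)}/\Theta$ are $1+\bigO_\prec(M^{-1})$. Moreover $M^{-1}\le\Theta/\Psi=\sqrt{\sigma\Psi}\prec N^{-\tau/4}$, because $\mu\le\sigma\prec1$. It follows that $T-T^{(i)}\prec U\Theta/\Psi$, so that $U^{(i)}\asymp U$ with very high probability. Using also $\Theta\ge\Psi^2$, we get
\begin{equation}\label{eq:F}
|F|\le\Psi^{-2}U^{2r-1},\qquad F-F^{(i)}\prec\Psi^{-1}U^{2r-1}.
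\end{equation}
For $k\in\{1,2\}$ and a random variable $K\ge0$, we also have
\begin{equation}\label{eq:condition}
\E_iK\prec\Psi^k\quad\Longrightarrow\quad\E\big[K\Psi^{-k}U^{2r-1}\big]\prec\E U^{2r-1}.
\end{equation}
To see this, replace $\Psi$ and $U$ by the comparable $\Psi^{(i)}$ and $U^{(i)}$, integrate over row $i$, and change back.

Part (1) follows from the first bound in \eqref{eq:F}, together with \eqref{eq:variance} and \eqref{eq:condition} for $K=\zeta_i^2$. For part (2), write
\[
\E_i|W|\le N^\eps(\E_iY^2)^{1/2}+\E_i\big[|W|;\,|W|>N^\eps Y\big].
\]
The last term has expectation $\bigO(N^{-D})$ for every $D$, so $\E_i|W|\prec\Psi$ by Markov's inequality. Since $F^{(i)}$ does not depend on row $i$,
\[
\E[(W-\E_iW)F]=\E\big[(W-\E_iW)(F-F^{(i)})\big].
\]
Now apply the second bound in \eqref{eq:F}, and \eqref{eq:condition} with $K=|W-\E_iW|$.
\end{proof}

\subsection{Step 4.~Iteration for one off-diagonal entry}
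Taking $\E_i$ produces sums of Green function entries with polynomial coefficients. We do not need to know these coefficients. It is enough that they stay in the following class.

\begin{definition}[Weights]
Let $p$ be a polynomial in $w$ and $(x_{jk})_{j<k}$ with deterministic coefficients, and let $p^+$ be obtained by replacing each coefficient by its absolute value. We call $p$ a \emph{weight} if there is a constant $C$ such that $\deg p\le C$ and $p^+(1,X)\le C$ for every nonnegative symmetric $X$ with zero diagonal and row sums at most $1$. For a family of weights, $C$ must be independent of $N$ and of the indices.
\end{definition}

Weights are closed under sums, products, $\partial_w$, averages, and the maps $(p_j)_j\mapsto\sum_jx_{ij}^kp_j$ for $k\ge1$. So $\gamma_i$ and $\gamma_i'$ are weights. By scaling,
\begin{equation}\label{eq:scaling}
|p(w,X)|\le p^+(|w|,X)\le CK^C\quad\text{if $1$, $|w|$ and the row sums of $X$ are at most $K$.}
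\end{equation}
We write $p(w)$ for the value at the random matrix $X$. By \eqref{eq:scaling} and \eqref{eq:minor}, $p(m)\prec1$ and $p(m)-p(m^{(i)})\prec\Psi^2$.

\begin{lemma}\label{lem:weights}
Let $p$ be a weight and let $i,j,k$ be distinct. Then $Nq\,\E_i[p\,h_{ik}]$ and $(Nq)^2\,\E_i[p\,h_{ij}h_{ik}]$, computed with $w$ held fixed, are weights.
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, $\E[h_{ik}x_{ik}^s]=\bigO((Nq)^{-1})$ for each $s\ge0$. Integrate monomial by monomial. The coefficients of the first polynomial are then dominated by those of $C\,\E_i[p^+|_{x_{ik}=1}]$, and the coefficients of the second by those of $C\,\E_i[p^+|_{x_{ij}=x_{ik}=1}]$. If the variables outside row and column $i$ have row sums at most $1$, then $p^+$ is evaluated here at a matrix with row sums at most $K=3+\sum_{l\ne i}h_{il}^2$. The claim follows from \eqref{eq:scaling}, since $K$ has bounded moments.
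\end{proof}

For a family of weights $p=(p_k)_{k=1}^N$, define
\[
S_j(p)\coloneqq\frac1N\sum_kp_k(m)G_{kj}.
\]
If $i\ne j$ and $p_i=0$, then \eqref{eq:schur} and \eqref{eq:ward} give
\begin{equation}\label{eq:restore}
\frac1N\sum_{k\ne i}p_k(m^{(i)})G^{(i)}_{kj}=S_j(p)+\bigO_\prec\big(\Psi^2+\Psi|G_{ij}|\big).
\end{equation}
After averaging over $i$, the error is $\bigO_\prec(\Psi^2)$.

\begin{lemma}\label{lem:iteration}
For every family of weights $p$ and every $j$, we have $S_j(p)\approx0$.
\end{lemma}

\begin{proof}
For $i\ne j$ let $Y_i=\sum_{k\ne i}h_{ik}G^{(i)}_{kj}=-G_{ij}/g_i$. By \eqref{eq:ward}, both $\E_i|Y_i|^2$ and $N^{-1}\sum_{i\ne j}|Y_i|^2$ are $\bigO_\prec(\Psi^2)$. Also $p_i(m)g_i-(p_i\gamma_i)(m^{(i)})\prec|v_i|+\Psi^2$. Hence
\[
S_j(p)=-\frac1N\sum_{i\ne j}(p_i\gamma_i)(m^{(i)})\,Y_i+\bigO_\prec\big(\Psi\norm v_2+\Psi^2\big).
\]
The error is $\approx0$ by Lemmas \ref{lem:reduction} and \ref{lem:rules}(1). We apply Lemma \ref{lem:rules}(2) to the $i$-th summand. By Lemma \ref{lem:weights}, the polynomials $p^i_k\coloneqq-Nq\,\E_i[p_i\gamma_ih_{ik}]$ for $k\ne i$, together with $p^i_i\coloneqq0$, are weights. Using \eqref{eq:restore}, we obtain
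\[
S_j(p)\approx\frac1{qN}\sum_{i\ne j}\frac1N\sum_{k\ne i}p^i_k(m^{(i)})G^{(i)}_{kj}\approx\frac1qS_j(\widetilde p),\qquad\widetilde p\coloneqq\frac1N\sum_{i\ne j}p^i .
\]
Here $\widetilde p$ is again a family of weights. After $n=\lceil1/b\rceil$ repetitions, we have $S_j(p)\approx q^{-n}S_j(p^*)$ for some family of weights $p^*$. Since $q^{-n}S_j(p^*)\prec N^{-1}\le\Psi^2$, Lemma \ref{lem:rules}(1) finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Assumption \ref{assump} was checked in Step 1. By Lemma \ref{lem:reduction}, Cauchy's estimate and \eqref{eq:minor}, we have $V_i(m^{(i)})\prec\zeta_i$ and $V_i(m)-V_i(m^{(i)})\prec\Psi^2\zeta_i$. Thus \eqref{eq:reduction}, \eqref{eq:variance} and Lemma \ref{lem:rules} give
\[
P\approx\frac1N\sum_iV_i(m^{(i)})\approx\frac1N\sum_i\E_iV_i(m^{(i)}).
\]
The term of $V_i$ containing $h_{ii}$ has zero expectation, because $X$ does not involve $h_{ii}$. For distinct $i,j,k$ put
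\[
p^{ij}_k\coloneqq-(Nq)^2\,\E_i\big[w\gamma_i'\,\varphi(x_{ij}\gamma_i\gamma_j)\,h_{ij}h_{ik}\big],
\]
and let $p^{ij}_i=p^{ij}_j=0$. These are weights by Lemma \ref{lem:weights}. From \eqref{eq:restore} and Lemma \ref{lem:iteration},
\[
P\approx\frac1{q^2N^2}\sum_j\sum_{i\ne j}\frac1N\sum_{k\ne i}p^{ij}_k(m^{(i)})G^{(i)}_{kj}\approx\frac1{q^2N^2}\sum_j\sum_{i\ne j}S_j(p^{ij})\approx0 .
\]
This says that $\E|T|^{2r}\prec\E(1+|T|)^{2r-1}$. By H\"older's inequality, $\E|T|^{2r}\prec1$. Since $r$ is arbitrary, $T\prec1$, that is, $|P|^2\prec\sigma\Psi^3$ for each $z\in\cD$.

On the event $\max_n|\cZ_n|\le2$, both sides are Lipschitz on $\cD$ with constant $N^C$, and $\sigma\Psi^3\ge N^{-2}$. A union bound over a grid of polynomial size gives the estimate for all $z\in\cD$ simultaneously. \qed

\section{Local law and edge rigidity}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:local}]
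Fix a small $\eps>0$. We work on the event where Proposition \ref{prop:main} and Lemma \ref{lem:solution} hold, $\norm H\le3$, and $|m|\le2$ on $\cD$. Put
\[
\beta\coloneqq\sqrt{\kappa+\eta},\qquad\Lambda\coloneqq\min\{|m-\tm|,|m-\hatm|\}.
\]
The larger of these two distances is comparable to $\beta+\Lambda$. By Lemma \ref{lem:solution}, and since $\Im\hatm<0$,
\begin{equation}\label{eq:stability}
|P|\asymp\Lambda(\beta+\Lambda),\qquad\Im m\le\Im\tm+\Lambda,\qquad\mu\le\sigma\lesssim\beta+\Lambda+M^{-1}.
\end{equation}
Whenever $\beta+\Lambda\ge M^{-1}$, Proposition \ref{prop:main} therefore gives
\begin{equation}\label{eq:master}
(M\Lambda)^2(M\beta+M\Lambda)\lesssim N^\eps(M\mu)^{3/2}.
\end{equation}
In this case $\mu\lesssim\beta+\Lambda$, so $(M\Lambda)^4\lesssim N^{2\eps}(M\beta+M\Lambda)$. In the other case $M\Lambda\le1$. Thus on all of $\cD$,
\begin{equation}\label{eq:Lambda}
M\Lambda\lesssim N^\eps(1+M\beta)^{1/4}.
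\end{equation}

It remains to pass from $\Lambda$ to $|m-\tm|$. If $M\beta<N^{2\eps}$, then $|m-\tm|\le\Lambda+C\beta\le\Lambda+CN^{2\eps}/M$. For fixed $E$, the values of $\eta$ with $M\beta\ge N^{2\eps}$ form an interval containing $1$. On this interval \eqref{eq:Lambda} gives $\Lambda\lesssim N^{-\eps/2}\beta$, so $m$ is never equidistant from $\tm$ and $\hatm$. At $\eta=1$ the nearer root is $\tm$, because $\Lambda=o(1)$ and $\Im\hatm\le-1/2$. By continuity, $|m-\tm|=\Lambda$ on the whole interval. As $\eps$ is arbitrary, \eqref{eq:local} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
By Lemma \ref{lem:solution}(2) we may replace $\asedge$ by $\tL$. Fix a small $c>0$, take $\tau=1/3$ and $\eps=c/4$, and work on the event of the previous proof, intersected with \eqref{eq:local}.

For the upper bound, let $\eta=N^{-2/3}$ and $\tL+N^{-2/3+c}\le E\le3$. Then $\sqrt\eta=M^{-1}$, $M\beta\ge N^{c/2}$ and $\Im\tm\lesssim\eta/\beta\le N^{-c/2}/M$. By \eqref{eq:stability} we have $M\mu\lesssim1+M\Lambda$, and \eqref{eq:master} gives
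\[
(M\Lambda)^2\lesssim N^{-c/4}(1+M\Lambda)^{3/2}.
\]
Hence $M\Lambda=o(1)$ and $\Im m=o(M^{-1})$. An eigenvalue at $E$ would force $\Im m\ge M^{-1}$. Since $\norm H\le3$, we conclude that $\lambda_1\le\tL+N^{-2/3+c}$.

For the lower bound, let $\eta_1=N^{-2/3+c}$ and $\eta_2=N^{-2/3+2c}$. By \eqref{eq:local} and Lemma \ref{lem:solution}(3), $\Im m(\tL+\ii\eta_a)\asymp\sqrt{\eta_a}$ for $a=1,2$. Suppose that $\lambda_k<\tL-\eta_2$. Then
\[
\Im m(\tL+\ii\eta_1)\le\frac k{N\eta_1}+\frac1N\sum_{j\ge k}\frac{2\eta_1}{(\lambda_j-\tL)^2+\eta_2^2}
\le\frac k{N\eta_1}+\frac{2\eta_1}{\eta_2}\Im m(\tL+\ii\eta_2)\lesssim N^{-c/2}\sqrt{\eta_1},
\]
which is a contradiction. So $\lambda_k\ge\tL-N^{-2/3+2c}$. As $c$ is arbitrary, the theorem follows.
\end{proof}

\appendix

\section{Size of the random correction terms}\label{app:terms}

\begin{proof}[Proof of Lemma \ref{lem:terms}]
Define \emph{tree vectors} recursively. The vector $\one$ is a tree vector of order $0$. If $y$ and $y'$ are tree vectors of orders $n$ and $n'$, then $yy'$ and $A_ky$ are tree vectors of orders $n+n'$ and $n+k$. Recall that $\avg y\one=A_0y$. By induction from \eqref{eq:u}, both $u^{[n]}$ and $(\cZ_n-\delta_{n1})\one$ are finite linear combinations of tree vectors of order $n$, with coefficients independent of $N$.

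(1) Put $B_k=q^kA_k$. The diagonal entries of $B_k$ are deterministic and bounded. For $i\ne j$ the entry $(B_k)_{ij}$ is a function of $h_{ij}$. By \eqref{eq:moments}, $\E|(B_k)_{ij}|^s\lesssim N^{-1}$ for all integers $k\ge0$ and $s\ge1$ except $k=s=1$, where instead $\E(B_1)_{ij}=0$. By H\"older's inequality, every nonempty product of such entries with the same pair $\{i,j\}$ has expectation $\bigO(N^{-1})$.

Let $\Gamma$ be a fixed connected rooted multigraph with an integer $k_e\ge0$ on each edge $e$. Set
\[
\Sigma_\Gamma(i)\coloneqq\sum_{\pi}\ \prod_{e=\{a,a'\}}(B_{k_e})_{\pi(a)\pi(a')},
\]
where $\pi$ runs over all maps from the vertices to $\{1,\dots,N\}$ that send the root to $i$. There are $\bigO(N^s)$ maps taking exactly $s$ values other than $i$. Since $\Gamma$ is connected, each of them involves at least $s$ distinct off-diagonal pairs, so its term has expectation $\bigO(N^{-s})$. Hence $\E\Sigma_\Gamma(i)=\bigO(1)$.

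If $y$ is a tree vector of order $n$, then $(q^ny_i)^{2r}=\Sigma_\Gamma(i)$ for a tree $\Gamma$. So $q^ny_i$ has bounded moments, and $\norm y_\infty\prec q^{-n}$. This gives the bounds on $u^{[n]}$, on $\cZ_n-\delta_{n1}$, and on the row sums $X\one=\one+A_1\one$. Taking for $\Gamma$ a cycle gives $\E\norm{B_1}^{2r}\le\E\operatorname{Tr}B_1^{2r}\lesssim N$ for every $r$, so $\norm{A_1}\prec q^{-1}$. Finally,
\[
\cZ_1-1=\frac2{Nq}\sum_{i<j}(B_1)_{ij}-\frac1N,
\]
and the sum is $\bigO_\prec(\sqrt N)$ by Rosenthal's inequality.

(2) For such $X$, each $A_k$ is bounded on $\ell^1$ and on $\ell^\infty$, and $\partial A_k/\partial x_{ij}$ has at most two nonzero entries, both bounded. By induction, every tree vector $y$ satisfies $\norm y_\infty\lesssim1$ and $\sum_l|\partial y_l/\partial x_{ij}|\lesssim1$. Thus $\partial\avg y/\partial x_{ij}=\bigO(N^{-1})$.
\end{proof}

\section{The solution of the self-consistent equation}\label{app:solution}

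\begin{proof}[Proof of Lemma \ref{lem:solution}]
We work on the event $\max_n|\cZ_n-\delta_{n1}|\le q^{-1/2}$. For $w\ne0$, the equation $P(z,w)=0$ is equivalent to $z=-(1+Q(w))/w$. Hence it has no real root when $z\in\C_+$. A root with $|w|=2$ satisfies $\eta=(-3/4+o(1))\Im w$, so it lies in the lower half-plane. The number of roots in the half-disc $\{|w|<2,\ \Im w>0\}$ is therefore the same for all $z\in\C_+$. By Rouch\'e's theorem at $z=\ii$, this number is one. The root defines a holomorphic function $\tm:\C_+\to\C_+$.

For $|z|>3$, Rouch\'e's theorem gives exactly one root in $|w|<1$. It is holomorphic in $z$, real for real $z$, and asymptotic to $-1/z$. It thus agrees with $\tm$ at $z=\ii\eta$ for large $\eta$, and continues $\tm$ to $|z|>3$. Consequently $\tm$ is the Stieltjes transform of a probability measure on $[-3,3]$.

For $|z|\le6$ and $|w|=8$ we have $|1+zw+w^2|\ge15$, so $P(z,\cdot)$ has exactly two roots $w_\pm$ in $|w|<8$. Their power sums are contour integrals over $|w|=8$. It follows that
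\[
w_++w_-=-z+o(1),\qquad(w_+-w_-)^2=z^2-4+o(1),
\]
and that both functions are holomorphic in $z$ and real for real $z$. The second is even, since $P(-z,-w)=P(z,w)$. By Rouch\'e's theorem it has exactly two zeros $\pm\tL$, with $\tL=2+o(1)$, and they are real by conjugation symmetry. For $z\in\C_+$ with $|z|\le5$ we may therefore write
\begin{equation}\label{eq:roots}
w_\pm=a_0(z)\pm a_1(z)s(z),\qquad s(z)\coloneqq\sqrt{z-\tL}\,\sqrt{z+\tL},
\end{equation}
with principal square roots. Here $a_0=-z/2+o(1)$ and $a_1=1/2+o(1)$ are holomorphic in $|z|<6$ and real on the real axis. Neither root is ever real, so their values at $z=\ii$ show that $\Im w_+>0>\Im w_-$. Thus $\tm=w_+$, and we set $\hatm\coloneqq w_-$. Stieltjes inversion gives the density $\pi^{-1}a_1(E)(\tL^2-E^2)_+^{1/2}$, which proves (1).

We have $|s|\asymp\sqrt{\kappa+\eta}$. By the maximum principle, $P(z,w)/((w-w_+)(w-w_-))$ is $1+o(1)$ on $|w|\le8$. Together with Cauchy's estimate, this proves (4).

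The ratio $\Im s/|s|=\sin(\arg s)$ is comparable to $1$ if $|E|\le\tL$, and to $\eta/(\kappa+\eta)$ otherwise. By \eqref{eq:roots}, $\Im\tm=(1/2+o(1))\Im s+\bigO(\eta)$. Also $\Im s\gtrsim\eta$, and $\Im\tm\gtrsim\eta$ by (1). Hence $\Im\tm\asymp\Im s$, which is (3).

Finally, the point $(z,w)=(\tL,a_0(\tL))=(2,-1)+o(1)$ solves $P=\partial_2P=0$. When $(\cZ_1,\dots,\cZ_\ell)=(1,0,\dots,0)$, this system has Jacobian determinant $-2$ at $(2,-1)$. By the implicit function theorem, $\tL$ is an analytic function of $(\cZ_1,\dots,\cZ_\ell)$ near $(1,0,\dots,0)$, and this function does not depend on $N$. Its Taylor polynomial $\asedge$ of degree $\lceil2C/b\rceil$ satisfies (2).
\end{proof}

\end{document}
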